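\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=30mm,right=30mm,top=32mm,bottom=32mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\del}{\partial}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf\Large A short derivation of the effective equation for a
  meta-material of small Helmholtz resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Lamacz and Schweizer on the
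  homogenization of the Helmholtz equation in a domain with many small
  resonators, including the description of the solutions inside the
  meta-material. Two test functions suffice. One is the usual
  corrector, continued into the cavity so that the cavity drops out
  of the calculation. The other is affine along a single channel;
  together with a trace inequality, it determines the pressure in the
  cavity up to an error of order $\sqrt\eps$. Only the energy bound
  for the solutions is needed, and no elliptic regularity.
\end{abstract}

\section{Introduction}

This note is about sound in a medium that contains a periodic array of
small cavities, each open to its surroundings through a thin channel.
If the channels are suitably scaled, the cavities resonate at a
frequency that stays finite as the period $\eps$ tends to zero. The
array then acts as a material with a frequency-dependent coefficient
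of either sign.

To be specific, let $\Omega\subset\R^n$ with $n\in\{2,3\}$, and let
$\Omega_\eps$ be what remains of $\Omega$ when the walls of the
resonators are removed. The resonators fill a region
$D\subset\Omega$. Given $\omega\in\R$ and $g\in H^1(\Omega)$, the
pressure $u^\eps\in H^1(\Omega_\eps)$ satisfies
\begin{equation}\label{eq:Helmholtz}
  -\Delta u^\eps=\omega^2u^\eps\ \text{ in }\Omega_\eps,\qquad
  \del_n u^\eps=0\ \text{ on }\del\Omega_\eps\setminus\del\Omega,\qquad
  u^\eps=g\ \text{ on }\del\Omega .
\end{equation}
Lamacz and Schweizer \cite{LS} determined the limit of this problem as
$\eps\to0$. Our contribution is a simpler proof of their result.

\subsection{Main result}

In the unit cell $Y$, a cavity $R_Y$ of volume $V$ is joined to an
exterior part $Q_Y$ of volume $Q$ by a channel of length $L$ and cross
section $A\eps^2$; the details are in Section~\ref{ssec:geometry}. The
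effective coefficients are
\begin{equation}\label{eq:coeff}
  \Lambda_\eff:=Q-\frac AL\left(\omega^2-\omega_*^2\right)^{-1},\qquad
  A_\eff\,e_j:=\int_{Q_Y}(e_j+\nabla\chi_j),
\end{equation}
where $\omega_*^2:=A/(LV)$. We assume $\omega^2\ne\omega_*^2$, since
$\Lambda_\eff$ is undefined otherwise. The function
$\chi_j\in H^1_\per(Q_Y)$ is the solution, unique up to a constant, of
the Neumann cell problem
\begin{equation}\label{eq:cell}
  \int_{Q_Y}(e_j+\nabla\chi_j)\cdot\nabla\psi=0
  \qquad\text{for all }\psi\in H^1_\per(Q_Y).
\end{equation}
Taking $\psi=\chi_i$ gives
$(A_\eff)_{ij}=\int_{Q_Y}(e_i+\nabla\chi_i)\cdot(e_j+\nabla\chi_j)$,
so $A_\eff$ is symmetric. We put $(A_*,\Lambda):=(A_\eff,\Lambda_\eff)$
in $D$ and $(A_*,\Lambda):=(\mathrm{Id},1)$ in $\Omega\setminus D$.

\begin{theorem}[Effective equation, {\cite[Theorem 1.1]{LS}}]
  \label{thm:main-1}
  In the geometry of Section~\ref{ssec:geometry}, let $u^\eps$ be
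  solutions of \eqref{eq:Helmholtz} with
  \begin{equation}\label{eq:bound}
    \|u^\eps\|_{L^2(\Omega_\eps)}\le C .
  \end{equation}
  If the problem
  \begin{equation}\label{eq:effective}
    -\nabla\cdot(A_*\nabla v)=\omega^2\Lambda v\ \text{ in }\Omega,
    \qquad v-g\in H^1_0(\Omega),
  \end{equation}
  has a unique solution $v$, then $u^\eps\to v$ in
  $L^2(\Omega\setminus D)$.
\end{theorem}

The stronger version \cite[Theorem 3.1]{LS} does not assume uniqueness
and also describes $u^\eps$ in $D$. It is contained in
Theorem~\ref{thm:main-2} below.

The proof rests on two independent observations. First, the corrector
$\chi_j$ can be continued into the cavity as $-y_j$. Then
$e_j+\nabla\chi_j$ vanishes there, and the classical calculation of
the effective flux goes through without any further information on
$\nabla u^\eps$ in the cavities (Proposition~\ref{prop:flux}). Second,
in cell variables the gradient of $u^\eps$ has size $\eps$ in $L^2$.
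By the embedding of $H^1$ into $L^4$ of the boundary, replacing the
mean over a channel opening by the mean over the adjacent volume costs
only a factor $\eps^{-1/2}$. The resonance law can therefore be read
off in each single cell, before any limit is taken
(Proposition~\ref{prop:cavity}).

\subsection{Literature}

{\bf The original proof.} The argument in \cite{LS} identifies the
two-scale limits of $u^\eps$ and $\nabla u^\eps$. For the gradient in
the cavities it uses a curl argument and a capacity argument. The
current through the channels is then introduced as a limit measure and
computed in two ways. One of the two, the geometric flow rule, relies
on $H^2$-estimates at the channel openings, whose proof is given as a
sketch \cite[Lemma A.1]{LS}. None of these steps is needed here. We do
take from \cite{LS} the use of an extension from the exterior region
and the piecewise affine test function of Section~\ref{ssec:cavity}.

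{\bf Perforated media.} Section~\ref{sec:limits} follows Tartar's
method of oscillating test functions \cite{MT}, which Cioranescu and
Saint Jean Paulin \cite{CSJP} combined with extension operators to
treat Neumann holes. What we add there is the choice of the corrector
inside the cavity. Two-scale convergence \cite{Allaire,Nguetseng}
serves only to state the result; its compactness theorems are not
used.

{\bf Small resonators.} Homogenization in domains with weakly
connected cavities, or traps, goes back to Khruslov; see \cite{MK}.
The frequency $\omega_*$ of a single resonator was derived by
Schweizer \cite{Schweizer}. Later works treat the spectrum for
finitely many resonators \cite{CK} and spectral gaps for periodic
arrays in $\R^n$ \cite{KK}. Donato, Lamacz and Schweizer \cite{DLS}
study channels along a boundary, again with a limit measure and a flow
rule; they also use the smallness of gradients in cell variables.
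Comparing a mean over an opening with a mean over a volume is a
familiar device in this area, and we claim no novelty for the
inequality of Lemma~\ref{lem:opening} itself.

\subsection{Geometry}\label{ssec:geometry}

The setting is that of \cite{LS}. The set $\Omega$ is open and
bounded, and $D$ is an open Lipschitz set with $\bar D\subset\Omega$.

\smallskip{\bf The unit cell.} The cube $Y:=(-\frac12,\frac12)^n$ is
the disjoint union of $R_Y$, $\bar\Sigma_Y$ and $Q_Y$. Here $R_Y$,
$\Sigma_Y$, $Q_Y$ are connected open Lipschitz sets, and
$\bar R_Y\cup\bar\Sigma_Y\subset Y$. Note that
$\bar R_Y\cap\bar Q_Y=\emptyset$. Indeed, a common point would lie on
$\del\Sigma_Y$, where the complement of $\bar\Sigma_Y$ is locally one
connected side of a Lipschitz graph and cannot meet both $R_Y$ and
$Q_Y$.

For small $\eps$, the wall $\Sigma_Y$ is pierced by the channel
\[
  K_Y^\eps:=(y_R,y_Q)\times B^\eps\subset\Sigma_Y,\qquad y_Q-y_R=L .
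\]
The ball $B^\eps\subset\R^{n-1}$ is centered at $0$ and has radius
$\alpha\eps^2$ if $n=2$ and $\alpha\eps$ if $n=3$. Its measure is
therefore $A\eps^2$, with $A=2\alpha$ and $A=\pi\alpha^2$,
respectively. The openings $\Gamma_R^\eps:=\{y_R\}\times B^\eps$ and
$\Gamma_Q^\eps:=\{y_Q\}\times B^\eps$ lie in flat parts of $\del R_Y$
and $\del Q_Y$. The obstacle is
$\Sigma_Y^\eps:=\Sigma_Y\setminus\bar K_Y^\eps$, and the air occupies
\[
  Z^\eps:=Y\setminus\bar\Sigma_Y^\eps
  =R_Y\cup\Gamma_R^\eps\cup K_Y^\eps\cup\Gamma_Q^\eps\cup Q_Y .
\]

{\bf The perforated domain.} Let $\mathcal K$ be the set of $k\in\Z^n$
with $\eps(k+Y)\subset D$. We write $R_\eps$ for the union of the sets
$\eps(k+R_Y)$ with $k\in\mathcal K$, and define $Q_\eps$, $K_\eps$,
$\Sigma_\eps$ in the same way from $Q_Y$, $K_Y^\eps$, $\Sigma_Y^\eps$.
Then $\Omega_\eps:=\Omega\setminus\bar\Sigma_\eps$.

Let $H_\eps$ be the closure in $H^1(\Omega_\eps)$ of the functions
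that vanish near $\del\Omega$. Problem \eqref{eq:Helmholtz} means that
$u^\eps-g\in H_\eps$ and
\begin{equation}\label{eq:weak}
  \int_{\Omega_\eps}\nabla u^\eps\cdot\nabla\varphi
  =\omega^2\int_{\Omega_\eps}u^\eps\varphi
  \qquad\text{for all }\varphi\in H_\eps .
\end{equation}

\subsection{Description of solutions in $D$}

Let $\tilde u^\eps$ and $\xi^\eps$ be the extensions of $u^\eps$ and
$\nabla u^\eps$ by zero to $\Omega$. We will see that $u^\eps$ is
close to $v$ outside the resonators and close to $cv$ in the cavities,
where
\[
  c:=\frac{\omega_*^2}{\omega_*^2-\omega^2}\,.
\]
To express this, we define a profile, $Y$-periodic in $y$, by
\begin{equation}\label{eq:profile}
  m(x,y):=
  \begin{cases}
    \one_{Q_Y}(y)+c\,\one_{R_Y}(y)&\text{for }x\in D,\\
    1&\text{for }x\in\Omega\setminus D.
  \end{cases}
\end{equation}
Since $Q+cV=\Lambda_\eff$, its mean is $\int_Ym(x,y)\,dy=\Lambda(x)$.

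\section{Weak limits}\label{sec:limits}

From now on, $u^\eps$ satisfies \eqref{eq:Helmholtz} and
\eqref{eq:bound}. Constants $C$ do not depend on $\eps$ or $k$, and
$\avg{U}{S}$ is the mean of $U$ over a volume or a surface $S$.

Besides Rellich's theorem for $H^1_0(\Omega)$, we use the following
textbook facts. On a bounded connected Lipschitz domain
$G\subset\R^n$, $n\le3$, there are a bounded linear extension
$H^1(G)\to H^1(\R^n)$, a bounded embedding $H^1(G)\to L^6(G)$ and a
bounded trace $W^{1,1}(G)\to L^1(\del G)$, and Poincar\'e's inequality
$\|U-\avg{U}{G}\|_{H^1(G)}\le C\|\nabla U\|_{L^2(G)}$ holds
\cite{Necas}. For $Y$-periodic $h\in L^2_{\mathrm{loc}}(\R^n)$ one has
\cite[Chapter 2]{CD}
\begin{equation}\label{eq:periodic}
  \|h(\cdot/\eps)\|_{L^2(\Omega)}\le C\|h\|_{L^2(Y)},\qquad
  h(\cdot/\eps)\weakto\int_Yh\quad\text{in }L^2(\Omega).
\end{equation}

\subsection{The exterior field}

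The choice $\varphi=u^\eps-g$ in \eqref{eq:weak} shows that $\xi^\eps$
is bounded in $L^2(\Omega)$. For the rescaled functions
$U_k(y):=u^\eps(\eps(k+y))$, $k\in\mathcal K$, we thus have
\begin{equation}\label{eq:scaled}
  \eps^n\sum_k\|U_k\|^2_{L^2(Z^\eps)}\le C,\qquad
  \eps^n\sum_k\|\nabla U_k\|^2_{L^2(Z^\eps)}\le C\eps^2 .
\end{equation}
Fix a bounded linear extension $E:H^1(Q_Y)\to H^1(Y)$ and put
$PU:=\avg{U}{Q_Y}+E(U-\avg{U}{Q_Y})$. Then $PU=U$ on $Q_Y$ and, by
Poincar\'e's inequality,
\begin{equation}\label{eq:extension}
  \|PU-\avg{U}{Q_Y}\|_{H^1(Y)}\le C\|\nabla U\|_{L^2(Q_Y)} .
\end{equation}
Define $\hat u^\eps(\eps(k+y)):=P(U_k|_{Q_Y})(y)$ in the cells
$k\in\mathcal K$, and $\hat u^\eps:=u^\eps$ in the rest of $\Omega$.
Nothing is changed near the cell boundaries or near $\del\Omega$, so
$\hat u^\eps-g\in H^1_0(\Omega)$. By \eqref{eq:scaled} and
\eqref{eq:extension}, $\hat u^\eps$ is bounded in $H^1(\Omega)$. Every
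sequence $\eps\to0$ therefore has a subsequence along which
\begin{equation}\label{eq:limits}
  \hat u^\eps\to v\ \text{ in }L^2(\Omega),\qquad
  \nabla\hat u^\eps\weakto\nabla v\ \text{ and }\
  \xi^\eps\weakto\xi\ \text{ in }L^2(\Omega;\R^n),
\end{equation}
for some $v\in g+H^1_0(\Omega)$ and some $\xi$.

\subsection{The limit of the gradients}

\begin{proposition}[Effective flux]\label{prop:flux}
  The limits in \eqref{eq:limits} satisfy $\xi=A_*\nabla v$.
\end{proposition}

\begin{proof}
  On $\Omega\setminus D$ we have $\xi^\eps=\nabla\hat u^\eps$, hence
  $\xi=\nabla v$. It remains to consider $D$.

  \smallskip{\em Step 1. The corrector.} Fix $j$ and choose
  $\eta\in C_c^\infty(Y)$ with $\eta=1$ on $R_Y$ and $\eta=0$ on
  $Q_Y$. The function
  \[
    \chi:=(1-\eta)P\chi_j-\eta\,y_j\in H^1_\per(Y)
  \]
  equals $\chi_j$ on $Q_Y$ and $-y_j$ on $R_Y$. Consider the periodic
  fields $b:=e_j+\nabla\chi$ and $b_Q:=\one_{Q_Y}b$. The field $b$
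  vanishes on $R_Y$. The field $b_Q$ has mean $A_\eff e_j$. It is
  divergence free in $\R^n$, as one sees by inserting the
  periodization of a function in $C_c^\infty(\R^n)$ into
  \eqref{eq:cell}.

  \smallskip{\em Step 2. Passage to the limit.} Let
  $\theta\in C_c^\infty(D)$, and let $\eps$ be so small that all cells
  meeting the support of $\theta$ lie in $D$. Equation \eqref{eq:weak}
  with $\varphi=\eps\theta\chi(\cdot/\eps)$ gives
  \[
    \int_D\theta\,\xi^\eps\cdot(\nabla\chi)(\cdot/\eps)
    =\eps\int_D\chi(\cdot/\eps)
    \left(\omega^2\tilde u^\eps\theta-\xi^\eps\cdot\nabla\theta\right)\to0 ,
  \]
  so that
  \[
    \int_D\theta\,\xi\cdot e_j
    =\lim_{\eps\to0}\int_D\theta\,\xi^\eps\cdot b(\cdot/\eps).
  \]
  The last integrand vanishes on $\Sigma_\eps$, where $\xi^\eps=0$,
  and on $R_\eps$, where $b(\cdot/\eps)=0$. The integral over $K_\eps$
  is bounded by $C\|b\|_{L^2(K_Y^\eps)}$, which tends to zero because
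  $b$ is a fixed $L^2$-function and $|K_Y^\eps|\to0$. On $Q_\eps$ we
  have $\xi^\eps=\nabla\hat u^\eps$. Using $\nabla\cdot b_Q=0$, and
  then \eqref{eq:periodic} with the strong convergence of
  $\hat u^\eps$, we obtain
  \begin{align*}
    \int_D\theta\,\xi\cdot e_j
    &=\lim_{\eps\to0}\int_D\theta\,\nabla\hat u^\eps\cdot b_Q(\cdot/\eps)
    =-\lim_{\eps\to0}\int_D\hat u^\eps\,\nabla\theta\cdot b_Q(\cdot/\eps)\\
    &=-\int_Dv\,\nabla\theta\cdot A_\eff e_j
    =\int_D\theta\,\nabla v\cdot A_\eff e_j .
  \end{align*}
  As $A_\eff$ is symmetric, this shows $\xi=A_\eff\nabla v$ in $D$.
\end{proof}

\section{Proof of the main result}

We prove the following stronger form of Theorem~\ref{thm:main-1}.

\begin{theorem}[Limits of solutions]\label{thm:main-2}
  Let $u^\eps$ satisfy \eqref{eq:Helmholtz} and \eqref{eq:bound}.
  Every sequence $\eps\to0$ has a subsequence along which, for some
  solution $v\in H^1(\Omega)$ of \eqref{eq:effective},
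  \begin{equation}\label{eq:strong}
    \|u^\eps-v\|_{L^2((\Omega\setminus D)\cup Q_\eps)}
    +\|u^\eps-cv\|_{L^2(R_\eps)}\to0 ,
  \end{equation}
  and $\tilde u^\eps$ converges in two scales to
  $u_0(x,y)=m(x,y)v(x)$. In particular, every two-scale limit of a
  subsequence of $\tilde u^\eps$ has this form, with $v$ a solution of
  \eqref{eq:effective}.
\end{theorem}

\subsection{Relation between interior and exterior field}
\label{ssec:cavity}

\begin{proposition}[Resonance law]\label{prop:cavity}
  For all small $\eps$,
  \[
    \left\|(\omega_*^2-\omega^2)\,u^\eps-\omega_*^2\,\hat u^\eps
    \right\|_{L^2(R_\eps)}\le C\sqrt\eps .
  \]
\end{proposition}

\begin{proof}
  Let $\Phi\in H^1(Z^\eps)$ be equal to $1$ on $R_Y$, to
  $(y_Q-y_1)/L$ on $K_Y^\eps$, and to $0$ on $Q_Y$. Fix
  $k\in\mathcal K$ and write $U=U_k$. We use $\Phi(\cdot/\eps-k)$,
  extended by zero, in \eqref{eq:weak}. In cell variables the result is
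  \[
    -\frac1L\int_{K_Y^\eps}\del_1U=\eps^2\omega^2\int_{Z^\eps}U\Phi .
  \]
  Integration along the channel turns the left-hand side into
  $\frac{A\eps^2}{L}(\avg{U}{\Gamma_R^\eps}-\avg{U}{\Gamma_Q^\eps})$.
  Dividing by $V\eps^2$, we find the exact identity
  \begin{equation}\label{eq:identity}
    \omega_*^2\left(\avg{U}{\Gamma_R^\eps}-\avg{U}{\Gamma_Q^\eps}\right)
    =\omega^2\avg{U}{R_Y}+\frac{\omega^2}{V}\int_{K_Y^\eps}U\Phi .
  \end{equation}
  Put $\delta_k:=\eps^{-1/2}\|\nabla U\|_{L^2(Z^\eps)}
  +\eps\|U\|_{L^2(Z^\eps)}$. Since $|K_Y^\eps|=AL\eps^2$, the last
  term in \eqref{eq:identity} is at most $C\delta_k$ in modulus. Both
  openings have measure $A\eps^2$, so Lemma~\ref{lem:opening} with
  $G=R_Y$ and with $G=Q_Y$ gives
  \[
    \left|\avg{U}{\Gamma_R^\eps}-\avg{U}{R_Y}\right|
    +\left|\avg{U}{\Gamma_Q^\eps}-\avg{U}{Q_Y}\right|\le C\delta_k .
  \]
  Hence
  $|(\omega_*^2-\omega^2)\avg{U}{R_Y}-\omega_*^2\avg{U}{Q_Y}|\le C\delta_k$.
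  By Poincar\'e's inequality and \eqref{eq:extension}, the two means
  in this expression differ from $U$ and $PU$, respectively, by at
  most $C\delta_k$ in $L^2(R_Y)$. Therefore
  \[
    \left\|(\omega_*^2-\omega^2)\,U-\omega_*^2\,PU\right\|_{L^2(R_Y)}
    \le C\delta_k .
  \]
  We square, multiply by $\eps^n$ and sum over $k$. The claim follows,
  since $\eps^n\sum_k\delta_k^2\le C\eps$ by \eqref{eq:scaled}.
\end{proof}

\subsection{The effective equation}

\begin{proof}[Proof of Theorem~\ref{thm:main-2}]
  Take a subsequence as in \eqref{eq:limits}. We have
  $u^\eps=\hat u^\eps$ on $(\Omega\setminus D)\cup Q_\eps$, and
  $\|u^\eps-c\hat u^\eps\|_{L^2(R_\eps)}\to0$ by
  Proposition~\ref{prop:cavity}. Together with $\hat u^\eps\to v$ this
  proves \eqref{eq:strong}.

  The difference $\tilde u^\eps-m(\cdot,\cdot/\eps)v$ is bounded in
  $L^2(\Omega)$, vanishes on $\Sigma_\eps$, and tends to zero in $L^2$
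  on the sets in \eqref{eq:strong}. Up to a null set, the rest of
  $\Omega$ consists of $K_\eps$ and of points of $D$ within distance
  $\sqrt n\,\eps$ of $\del D$, so its measure tends to zero. The
  difference thus tends to zero in $L^1(\Omega)$. For
  $\theta\in C_c^\infty(\Omega)$ and continuous periodic $\psi$, we
  apply \eqref{eq:periodic} on $D$ and on $\Omega\setminus D$ and get
  \begin{equation}\label{eq:twoscale}
    \int_\Omega\tilde u^\eps\,\theta\,\psi(\cdot/\eps)
    \to\int_\Omega\int_Y m(x,y)v(x)\theta(x)\psi(y)\,dy\,dx .
  \end{equation}
  The products $\theta\psi$ span a dense subspace of
  $L^2(\Omega;C_\per(Y))$ and $\tilde u^\eps$ is bounded in
  $L^2(\Omega)$, so this is two-scale convergence to $mv$.

  Finally, \eqref{eq:weak} with $\varphi=\theta$ reads
  $\int_\Omega\xi^\eps\cdot\nabla\theta=\omega^2\int_\Omega\tilde u^\eps\theta$.
  By Proposition~\ref{prop:flux} and by \eqref{eq:twoscale} with
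  $\psi=1$, its limit is
  \[
    \int_\Omega A_*\nabla v\cdot\nabla\theta
    =\omega^2\int_\Omega\Lambda v\,\theta .
  \]
  Since $v\in g+H^1_0(\Omega)$, this is \eqref{eq:effective}. The last
  sentence of the theorem follows by passing to a further subsequence,
  because two-scale limits are unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-1}]
  If \eqref{eq:effective} has only one solution $v$, then by
  \eqref{eq:strong} every subsequence of $u^\eps$ has a further
  subsequence that converges to $v$ in $L^2(\Omega\setminus D)$. So
  the whole sequence converges.
\end{proof}

\appendix
\section{Means over channel openings}

\begin{lemma}[Means over small parts of the boundary]\label{lem:opening}
  Let $G\subset\R^n$, $n\in\{2,3\}$, be a bounded connected Lipschitz
  domain. There is a constant $C=C(G)$ such that, for all
  $U\in H^1(G)$ and all $\Gamma\subset\del G$ of surface measure
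  $|\Gamma|>0$,
  \[
    \left|\avg{U}{\Gamma}-\avg{U}{G}\right|
    \le C\,|\Gamma|^{-1/4}\,\|\nabla U\|_{L^2(G)} .
  \]
\end{lemma}

\begin{proof}
  By density we may take $U$ smooth on $\bar G$, and by subtracting a
  constant we may assume $\avg{U}{G}=0$. We apply H\"older's
  inequality, the $W^{1,1}$ trace inequality for $U^4$, the embedding
  $H^1\subset L^6$ and Poincar\'e's inequality:
  \[
    |\Gamma|\,\avg{U}{\Gamma}^4\le\int_{\del G}U^4
    \le C\int_G\left(U^4+|U|^3|\nabla U|\right)
    \le C\|U\|_{H^1(G)}^4\le C\|\nabla U\|_{L^2(G)}^4 .\qedhere
  \]
\end{proof}

\begin{remark}
  The usual trace inequality in $L^2(\del G)$ would give the factor
  $|\Gamma|^{-1/2}\sim\eps^{-1}$, and hence an error of order one in
  Proposition~\ref{prop:cavity}. Any exponent larger than $2$ makes
  the error small. The exponent $4$ is available in both dimensions.
\end{remark}

\end{document}
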